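\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Mixing and cutoff for the Burnside process on Sylow double cosets\\ beyond the Abelian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sylow--Burnside process is a Markov chain on \(S_n\) that samples the double cosets of a Sylow \(p\)-subgroup. Howes found its limit profile when \(p\to\infty\) and \(n=pk\) with \(k<p\), and left the non-Abelian case \(n\ge p^2\) open. This article treats all \(n\) and all primes. With \(k=\lfloor n/p\rfloor\), the mixing time has order \(p\log(2k)\), with absolute constants. If \(p,k\to\infty\) at arbitrary relative rates, then there is cutoff at \(p\log k\). Howes's limit profile remains valid for \(n<p^3\), but not for all \(n\): for odd \(p\) and large \(\log_p n\), we construct a start that delays mixing by about \((p-1)\log_p n\) further steps. The main tool is an estimate for the orbits of the intersection of two Sylow subgroups that share a given element.
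\end{abstract}

\section{Introduction and main results}

Let a finite group \(G\) act on a finite set \(\mathcal X\). From a state \(x\), Jerrum's Burnside process \cite{jerrum} picks a uniform element of the stabilizer of \(x\) and then moves to a uniform fixed point of that element. In stationarity all orbits are equally likely.

Let \(p\le n\) be prime and let \(H\) be a Sylow \(p\)-subgroup of \(S_n\). The \emph{Sylow--Burnside process} is the case where \(H\times H\) acts on \(S_n\) by \(\sigma^{h,g}=h^{-1}\sigma g\). Its stationary distribution is \(\pi(\sigma)=1/(Z|H\sigma H|)\), where \(Z\) is the number of double cosets. Write \(P^t_\sigma\) for the law after \(t\) steps from \(\sigma\), and set
\[
d(t)=\max_{\sigma\in S_n}\Vert P^{\lfloor t\rfloor}_\sigma-\pi\Vert_{\mathrm{TV}},\qquad \tmix=\min\{t: d(t)\le 1/4\}.
\]
Throughout,
\[
k=\lfloor n/p\rfloor,\qquad L=\lfloor\log_p n\rfloor,\qquad t_0=\frac{\log k}{\log(p/(p-1))}.
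\]
Limits are taken along sequences of pairs \((p,n)\). The letter \(C\) denotes an absolute constant, and \(C_p,c_p\) denote positive constants depending on \(p\). Their values may change from line to line.

Howes \cite[Theorem~1.1]{howes} proved the first two parts of the next theorem when \(n=pk\) and \(k<p\), so that \(H\) is Abelian. He posed the case \(n\ge p^2\), and already \(n=p^2\), as an open problem. We know of no later analysis of this chain.

\begin{theorem}\label{thm:mix}
Suppose that \(p\to\infty\) and \(n\ge p\).
\begin{enumerate}
\item If \(k\) is constant, then \(d(cp)\to1-(1-e^{-c})^k\) for all \(c>0\).
\item If \(k\to\infty\) and \(n<p^3\), then for all \(c\in\mathbb R\),
\begin{equation}\label{eq:gumbel}
d(p\log k+cp)\to1-\exp(-e^{-c}).
\end{equation}
\item If \(k\to\infty\), with no other restriction on \(n\), then for all \(\delta\in(0,1)\),
\[
d((1-\delta)p\log k)\to1\qquad\text{and}\qquad d((1+\delta)p\log k)\to0 .
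\]
\end{enumerate}
\end{theorem}

The second result is non-asymptotic and includes the small primes.

\begin{theorem}\label{thm:bound}
There are absolute constants \(C\) and \(p_0\) such that, for every prime \(p\) and every \(n\ge p\),
\begin{equation}\label{eq:order}
C^{-1}p\log(2k)\le\tmix\le Cp\log(2k).
\end{equation}
If \(p\ge p_0\), then for all \(n\ge p\) and integers \(t\ge1\),
\begin{equation}\label{eq:upper}
d(t)\le4k\exp\left(-\Big(1-\frac{3\log\log p}{\log p}\Big)\frac tp\right)+\Big(\frac Cp\Big)^p .
\end{equation}
\end{theorem}

In the Abelian case the process behaves like \(k\) independent coins, and \(t_0\) is the time needed for all of them to show heads. One might expect this description to hold for every \(n\). It does not.

\begin{theorem}\label{thm:slow}
Suppose that \(p\) is odd, either fixed or varying, and that \(L\to\infty\) and \(\omega\to\infty\) with \(\omega\le\sqrt L/2\). Then
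\[
d\big(t_0+(p-1)L-\omega p\sqrt L\big)\to1 .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If \(p,L\to\infty\), then Theorems~\ref{thm:bound} and \ref{thm:slow} give
\[
(1-o(1))\,pL\le\tmix-p\log k\le CpL\log\log p .
\]
This determines the second-order term up to a factor \(\log\log p\). For such sequences \(d(p\log k+cp)\to1\) for every \(c\), so \eqref{eq:gumbel} needs some restriction on \(n\).
\item For fixed odd \(p\), the extra term has the same order as \(t_0\):
\begin{equation}\label{eq:fixed}
\liminf_{n\to\infty}\frac{\tmix}{\log n}\ge\frac1{\log(p/(p-1))}+\frac{p-1}{\log p}.
\end{equation}
\item We do not prove cutoff for fixed \(p\), and we do not find the limit profile for \(n\ge p^3\); see Section~\ref{sec:open}. Our constants are not optimized. For \(n=pk\) with \(k<p\), the explicit estimate \cite[Theorem~1.3]{howes} is more precise than \eqref{eq:upper}.
\end{enumerate}
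\end{remark}

The proofs also confirm a conjecture from \cite[Section~7]{howes}, which was stated there for \(p,n\to\infty\).

\begin{corollary}\label{cor:large}
As \(n\to\infty\), the proportion of double cosets that have size \(|H|^2\) tends to \(1\), uniformly over odd primes \(p\le n\).
\end{corollary}

Section~\ref{sec:background} gives background. Section~\ref{sec:process} describes one step of the process and proves the main estimate. Theorems~\ref{thm:mix} and \ref{thm:bound} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:slow} in Section~\ref{sec:slow}. Section~\ref{sec:open} lists what remains open.

\subsection{Proof overview}

Howes lumps the chain to the size of the double coset. No such lumping is known when \(n\ge p^2\). We follow the cycle lengths of the auxiliary group element \(g\) instead. Given \(g\), the process draws a random intersection \(K\) of two Sylow subgroups containing \(g\). It then draws the next element \(g'\) uniformly from \(K\).

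\subsubsection{Cycles rarely merge}
Each orbit of \(K\) is a union of cycles of \(g\). The difficulty in the non-Abelian case is that an orbit can contain several cycles, so that cycles can grow. We show that, whatever \(g\) is, few cycles merge. The proof encodes the mergers by a short record in each of the two Sylow subgroups. The two records nearly determine how the random step permutes the merged cycles.

\subsubsection{Orbits break up}
A uniform element of a \(p\)-group breaks each orbit at least as much, on average, as a uniform element of a cyclic group does. Together with the first idea, this makes a suitable norm of the cycle lengths contract. The element is then soon the identity, and at that moment the chain is uniform on \(S_n\). Howes uses this last step in a similar form.

\section{Background}\label{sec:background}

\subsection{The Burnside process}

The Burnside process can mix slowly \cite{goldberg}, and sharp bounds have been obtained one family at a time. Examples are the Bose--Einstein chain \cite{diaconis,fengpaguyo} and the Abelian Sylow case \cite{howes}. The form that a step takes for double cosets is described in \cite{diaconishowes}. The idea of watching the group elements rather than the states is developed systematically by Feng \cite{feng}.

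\subsection{Sylow \(p\)-double cosets in the symmetric group}

Write \(n=\sum_h n_hp^h\) in base \(p\). Let \(F\) be a forest with leaf set \(\{1,\dots,n\}\), made of \(n_h\) complete \(p\)-ary trees of height \(h\) for each \(h\). Give the children of every internal vertex a cyclic order. Let \(\Aut(F)\) be the group of automorphisms that fix all roots and preserve these cyclic orders. It is a Sylow \(p\)-subgroup of \(S_n\) \cite{kaloujnine}, and we take \(H=\Aut(F)\). A \emph{block} is the set of leaves below a vertex of height one. Put
\[
K(\sigma)=H\cap\sigma^{-1}H\sigma=\Aut(F)\cap\Aut(\sigma^{-1}F),
\]
so that \(|H\sigma H|=|H|^2/|K(\sigma)|\).

For uniform \(\sigma\) and odd \(p\), the group \(K(\sigma)\) is trivial with probability tending to one \cite{dgglnss}. For \(p=2\) the limit is \(e^{-1/2}\) \cite{eberhard}, so Corollary~\ref{cor:large} cannot include \(p=2\). Effective bounds appear in \cite{hlrs}, and a parallel question for pairs of binary trees is studied in \cite{kw}. These works correspond to the case \(g=1\) of the next section. In particular, Eberhard \cite{eberhard} counts elements of \(H\) by the maximal subtrees that they move, and our summits play the same role. We do not use the results of these papers in the proofs.

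We use one standard fact repeatedly: any subgroup of a finite \(p\)-group is joined to the whole group by a chain of subgroups, each normal of index \(p\) in the next.

\section{The Sylow--Burnside process}\label{sec:process}

\subsection{One step of the process}

Let \((\sigma_t)\) be the process and put \(F_t=\sigma_t^{-1}F\). Since \(\sigma^{h,g}=\sigma\) means \(h=\sigma g\sigma^{-1}\), a step takes the following form.
\begin{enumerate}
\item Choose \(g_t\) uniformly from \(K(\sigma_{t-1})=\Aut(F)\cap\Aut(F_{t-1})\).
\item Choose \(z_t\) uniformly from the centralizer of \(g_t\) in \(S_n\). Set \(\sigma_t=\sigma_{t-1}z_t^{-1}\), so that \(F_t=z_tF_{t-1}\).
\end{enumerate}
The element \(z_t\) permutes the cycles of each length uniformly and then rotates them independently and uniformly. Given \(g_t=1\), the state \(\sigma_t\) is uniform on \(S_n\). Writing \(\Prob_\pi\) for the stationary process, we obtain
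\begin{equation}\label{eq:hit}
d(t)\le\max_{\sigma_0}\Prob(g_t\ne1)+\Prob_\pi(g_1\ne1).
\end{equation}
For lower bounds we choose \(g_0\in H\), put \(F_{-1}=F\), and take \(\sigma_0\) uniform in the centralizer of \(g_0\). Since \(g_{t+1}\) is drawn from \(\sigma_t\) by a fixed rule, every \(\mathcal A\subseteq H\) satisfies
\begin{equation}\label{eq:lower}
d(t)\ge\Prob(g_{t+1}\in\mathcal A)-\Prob_\pi(g_1\in\mathcal A).
\end{equation}

Let \(\lambda_g(x)\) be the length of the cycle of \(g\) through \(x\), and let \(\lambda_K(x)\) be the size of the \(K\)-orbit of \(x\). Fixed points count as cycles, and the other cycles are called \emph{nontrivial}.

\begin{lemma}\label{lem:split}
Let \(g'\) be uniform in a \(p\)-subgroup \(K\le S_n\), and let \(\theta>0\). Then
\[
\E\big[\lambda_{g'}(x)^\theta\mathbf 1\{\lambda_{g'}(x)>1\}\big]\le\rho_\theta\,\lambda_K(x)^\theta\mathbf 1\{\lambda_K(x)>1\},
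\qquad \rho_\theta=\frac{p-1}{p-p^{-\theta}} .
\]
\end{lemma}
\begin{proof}
Let \(\lambda_K(x)=p^j\). Take a chain \(K=K_0>\dots>K_j\) with indices \(p\), ending at the stabilizer of \(x\). For \(r<j\), the event \(g'\in K_r\setminus K_{r+1}\) has probability \((1-1/p)p^{-r}\) and implies \(\lambda_{g'}(x)\le p^{j-r}\). Now sum over \(r\).
\end{proof}

\subsection{Merged cycles}

For the rest of this section, fix an image \(F'\) of \(F\) under a permutation, and fix \(g\in\Aut(F)\cap\Aut(F')\) of order \(|g|=p^J\). Let \(z\) be uniform in the centralizer of \(g\), and put
\[
K=\Aut(F)\cap\Aut(zF').
\]
Then \(g\in K\). A cycle of \(g\) has \emph{level} \(\ell\) if its length is \(p^\ell\), and \(N_\ell\) denotes the number of such cycles.

\begin{definition}
A cycle of \(g\) is \emph{merged} if it is not an orbit of \(K\). Let \(U\) be the number of merged cycles. Let \(B(s)\) be the number of points in merged cycles of length less than \(s\), and let \(B=B(\infty)\).
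\end{definition}

\begin{theorem}\label{thm:merge}
The following bounds hold for all \(F'\) and \(g\).
\begin{enumerate}
\item[(a)] If \(p\ge p_0\), then \(\E B\le(C/p)^p|g|\).
\item[(b)] For every \(p\), \(\eta>0\) and \(s\ge1\), we have \(\E B(s)\le s\big(\eta\log^+(|g|/s)+C_{p,\eta}\big)\).
\item[(c)] For every \(p\), we have \(\E U\le CL^5/p^4\).
\item[(d)] If \(p\) is odd and \(g\) has at most three cycle lengths, each occurring at least \(N\) times, then \(\Prob(U>0)\le CN^{-1/3}\).
\end{enumerate}
\end{theorem}

All four parts follow from one counting lemma. Fix \(i\ge0\). Call a cycle \emph{high} if its level is at least \(i\), and \emph{low} otherwise. Call a \(K\)-orbit \emph{rich} if it contains at least \(p\) high cycles. For \(i\le\ell\le J\), let \(M_\ell\) be the number of cycles of level \(\ell\) in rich orbits. Finally, put \(b_i=p^{-i}B(p^i)\), so that \(b_0=0\).

\begin{lemma}\label{lem:count}
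Let \(\beta\ge0\) and \(0\le m_\ell\le N_\ell\) be integers, and let \(m=\sum_{\ell=i}^Jm_\ell\). Then
\begin{equation}\label{eq:count}
\Prob\big(M_\ell=m_\ell\text{ for all }\ell,\ b_i<\beta+1\big)\le C^{m+p\beta}\prod_{\ell:\,m_\ell>0}\Big(\frac{m_\ell}{N_\ell}\Big)^{(1-2/p)m_\ell}m_\ell^{-(1-1/p)m_\ell}.
\end{equation}
For \(\beta=0\), this probability is also at most \((C/p)^m\). Moreover, if \(b_i<1\), then every merged high cycle lies in a rich orbit.
\end{lemma}

\begin{proof}
\emph{Step 1: forks and summits.} For \(\Gamma\le\Aut(F)\), call an internal vertex \emph{\(\Gamma\)-active} if its stabilizer in \(\Gamma\) moves its children. The \(\Gamma\)-orbit of a vertex has size \(p^a\), where \(a\) is the number of its \(\Gamma\)-active proper ancestors.

A \emph{fork} is a \(\langle g\rangle\)-orbit of internal vertices that are not \(\langle g\rangle\)-active. We identify it with the set of points below these vertices. A fork divides into \(p\) cyclically ordered \emph{branches} of equal size, each of which is a fork or a cycle. Call a fork \emph{folded} if its vertices are \(K\)-active. By the orbit formula, a cycle is merged exactly when it lies in a folded fork.

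A \emph{summit} is a maximal folded fork. The vertices of a summit have the same orbit under \(K\) as under \(g\), so summits are \(K\)-invariant. They partition the points of the merged cycles.

\emph{Step 2: pieces and labels.} Let \(\widehat K\ge K\) consist of the elements of \(\Aut(F)\) that preserve every summit and every unmerged cycle. It is transitive on each summit, and the vertices of every fork contained in a summit are \(\widehat K\)-active. Choose a chain
\[
\langle g\rangle=\Gamma_0<\Gamma_1<\dots<K<\dots<\widehat K
\]
with all indices equal to \(p\). A \emph{piece} is an orbit of some \(\Gamma_r\) on points. If a piece \(X\) first appears at index \(r\ge1\), then it is a union of \(p\) orbits of \(\Gamma_{r-1}\), which we call its children. So the pieces in a summit form a tree, with the summit as root and the cycles as leaves.

Let \(v\) be a vertex of a fork contained in a summit, and let \(r=r(v)\) be least such that \(v\) is \(\Gamma_r\)-active. The stabilizer of \(v\) grows at index \(r\), so \(v\) has the same orbit \(\mathcal O\) under \(\Gamma_{r-1}\) and \(\Gamma_r\). The children of the members of \(\mathcal O\) form \(p\) orbits of \(\Gamma_{r-1}\), each containing one child of each member. Label these orbits by \(\Z/p\) in cyclic order. Since \(g\in\Gamma_{r-1}\), this labels the branches of every fork in a summit. An element \(\kappa\in\Gamma_r\setminus\Gamma_{r-1}\) adds a nonzero constant to these labels.

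Suppose that \(X\) first appears at index \(r\). Each point of \(X\) has exactly one ancestor \(v\) with \(r(v)=r\). These ancestors form a single orbit \(\mathcal O\), at some height \(h(X)\). Sorting the cycles of \(X\) by the label of their branch at height \(h(X)\) gives \(p\) nonempty \(\Gamma_{r-1}\)-invariant sets. These must be the children of \(X\), which are thereby labelled.

Carry out the same construction in \(zF'\), using the same chain from \(\langle g\rangle\) to \(K\). The pieces inside a \(K\)-orbit are then the same for both forests. The same \(\kappa\) translates both labellings of the children of such a piece. Hence
\begin{equation}\label{eq:affine}
\text{the two labellings differ by an affine bijection of }\Z/p .
\end{equation}

\emph{Step 3: truncation.} From now on we work on the event in \eqref{eq:count}. In each summit of size greater than \(p^i\), cut off the tree of pieces at size \(p^i\). The leaves are now the high cycles and some \emph{light} leaves, each made of \(p^i\) points from merged low cycles. There are at most \(\beta\) light leaves in total.

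A \(K\)-orbit containing a merged high cycle has at least \(p\) leaves below it. If it is not rich, it therefore contains a light leaf. So at most \((p-1)\beta\) merged high cycles lie outside rich orbits, which proves the last assertion of the lemma.

Call a summit \emph{listed} if it contains a rich orbit. The truncated trees of the listed summits have at most
\[
\nu=m+p\beta
\]
leaves, and hence at most \(\nu/(p-1)\) internal nodes. Cutting off the trees of forks at size \(p^i\) gives the same number of leaves. So the listed summits contain at most \(\nu/(p-1)\) forks of size greater than \(p^i\).

For a node \(X\) of a truncated tree, let \(\dep(X)\) be the distance down to the nearest leaf. Let \(a_u\) be the number of nodes in the listed summits with \(\dep(X)\ge u\). Then \(a_0\le2\nu\) and \(pa_u\le a_{u-1}\), so
\begin{equation}\label{eq:dep}
\sum_X\dep(X)=\sum_{u\ge1}a_u\le2\nu .
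\end{equation}

Now let \(X\) be an internal node that contains a high cycle. Let \(\gamma\) be a longest cycle in \(X\), with ties broken by a fixed order of the cycles. Then \(\dep(X)=\log_p(|X|/|\gamma|)\). If \(S\) is the summit containing \(X\), there are \(\log_p(|S|/|\gamma|)\) forks on the path from \(S\) to \(\gamma\). The proper ancestors of \(X\) use \(\log_p(|S|/|X|)\) distinct heights of these forks for their splits. So \(h(X)\) is one of the \(\dep(X)\) remaining heights. We specify it by its rank \(e(X)\in\{1,\dots,\dep(X)\}\) among them.

\emph{Step 4: records.} The \emph{record} in \(F\) consists of:
\begin{enumerate}
\item[(i)] the listed summits;
\item[(ii)] the labels at their forks of size greater than \(p^i\);
\item[(iii)] the integers \(e(X)\), in depth-first order, for the internal nodes containing a high cycle;
\item[(iv)] one bit for each such node, saying whether it is a rich orbit.
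\end{enumerate}
Every fork containing a high cycle has size greater than \(p^i\). Working down from the summits, the record therefore determines the high cycles in every node, the labels of the children, and the rich nodes.

Put \(\Lambda=\prod_\ell(N_\ell/m_\ell)^{m_\ell/p}\). Here and below, products run over \(\ell\) with \(m_\ell>0\). In each listed summit, choose among the cycles in rich orbits one that minimizes \(N_\ell/m_\ell\). There are at least \(p\) candidates in each summit, so the product of \(N_\ell/m_\ell\) over the chosen cycles is at most \(\Lambda\). The number of sets of cycles with this property is at most
\[
\Lambda\prod_\ell(1+m_\ell/N_\ell)^{N_\ell}\le\Lambda e^m .
\]
Each summit is recovered from its chosen cycle and the number of forks on the path between them. These numbers are positive and have sum at most \(\nu\), which leaves at most \(2^\nu\) possibilities.

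Given (i), there are at most \(p^{\nu/(p-1)}\le2^\nu\) possibilities for (ii). There are at most \(2^{2\nu}\) for (iii), by \eqref{eq:dep}, and then at most \(2^\nu\) for (iv). So at most \(C^\nu\Lambda\) records can occur.

Transporting the record in \(zF'\) by \(z^{-1}\) gives a record in the fixed forest \(F'\). The same bound applies to it.

\emph{Step 5: the probability of a pair of records.} Fix both records. Then \(z\) maps the \(m\) cycles in the rich nodes of the second record to those of the first. We count the possible maps.

In each rich node of the second record, choose a cycle that minimizes \(m_\ell\), and name its image. Each rich node has at least \(p\) high cycles, so there are at most \(\prod_\ell m_\ell^{m_\ell/p}\) possibilities. This matches up the rich nodes. By \eqref{eq:affine}, the map is then determined by one affine bijection per internal node. That gives at most \(p^{2\nu/(p-1)}\le4^\nu\) further possibilities.

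Each particular map has probability \(\prod_\ell(N_\ell-m_\ell)!/N_\ell!\le\prod_\ell(e/N_\ell)^{m_\ell}\). The event in \eqref{eq:count} therefore has probability at most
\[
C^\nu\Lambda^2\prod_\ell m_\ell^{m_\ell/p}N_\ell^{-m_\ell},
\]
which is the stated bound.

Finally, let \(\beta=0\) and \(m\ge1\). Every level with \(m_\ell>0\) gives an internal node of size \(p^{\ell+1}\). So the event is empty unless there are at most \(m/(p-1)\) such levels. In that case convexity gives \(\prod_\ell m_\ell^{m_\ell}\ge(p-1)^m\), and \eqref{eq:count} is at most \((C/p)^m\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:merge}}

There are at most \(2^{m+J-i}\) vectors \((m_\ell)_{i\le\ell\le J}\) with sum \(m\).

\begin{proof}[Proof of (a)]
Suppose that some cycle of level \(j\) is merged. Let \(i\le j\) be largest with \(b_i<1\). For this \(i\), the variable \(M_\ell\) counts all merged cycles of level \(\ell\ge i\), so \(M_\ell=pb_{\ell+1}-b_\ell\). If \(i<j\), then
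\[
\sum_{\ell=i}^{j-1}M_\ell=(p-1)\sum_{\ell=i+1}^jb_\ell+b_j-b_i\ge j-i .
\]
Thus \(\sum_\ell M_\ell\ge\max(p,j-i)\). For large \(p\), the expected number of merged cycles of level \(j\) is therefore at most
\[
\sum_{m\ge p}\ \sum_{i=j-m}^jm\,2^{m+J-i}(C/p)^m\le2^{J-j}(C'/p)^p,
\]
with \(C'\) absolute. Multiply by \(p^j\) and sum over \(j\le J\).
\end{proof}

\begin{proof}[Proof of (b)]
Fix \(i\le J\). The right side of \eqref{eq:count} is at most \(C_p^{m+\beta}\prod_\ell m_\ell^{-m_\ell/2}\). Summing over \(\beta\) and all vectors gives, for a suitable \(C_p'\),
\[
\E\exp\Big(\tfrac14\sum_\ell M_\ell\log M_\ell-C_p'\lfloor b_i\rfloor\Big)\le C_p^{J-i+1}.
\]
By Jensen's inequality, \(\E\sum_\ell M_\ell\log M_\ell\le C_p(\E b_i+J-i+1)\). For integers \(x\ge0\) and any \(a>0\), we have \(x\le a^{-1}x\log x+e^a\). Hence, for any \(\eta'\in(0,1/4]\),
\[
\E M_\ell\le\eta'(\E b_i+J-i+1)+C_{p,\eta'} .
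\]

Consider a \(K\)-orbit that is neither rich nor a single cycle. It has at most \(p-1\) high cycles, each covering at most a fraction \(1/p\) of it. So low cycles cover at least a fraction \(1/p\). It follows that \(B(p^{i+2})\le pB(p^i)+p^{i+1}(M_i+M_{i+1})\), where \(M_{J+1}=0\). Dividing by \(p^{i+2}\) and taking expectations,
\[
\E b_{i+2}\le\tfrac34\,\E b_i+\eta'(J-i+1)+C_{p,\eta'} .
\]
Iterating from \(b_0=0\) gives \(\E b_i\le4\eta'(J-i)^++C_{p,\eta'}\) for even \(i\le J+2\). The bound extends to all even \(i\), because \(b_i\) is non-increasing for \(i>J\). Now let \(i\) be the least even integer with \(p^i\ge s\). Then \(B(s)\le p^2sb_i\), and a small enough \(\eta'\) gives (b).
\end{proof}

\begin{proof}[Proof of (c) and (d)]
Take \(i=\beta=0\), so that \(U=\sum_\ell M_\ell\). Summing \eqref{eq:count} gives \(\E e^U\le C^{L+1}\), and so \(\E U\le CL\). This proves (c) if \(L>p\) or \(p<p_0\). Otherwise,
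\[
\E U\le\sum_{m\ge p}m\,2^{m+p}(C/p)^m\le C'/p^4 .
\]
For (d), the factor in \eqref{eq:count} from a level with \(m_\ell\ge1\) is at most \(C^{m_\ell}(m_\ell/N)^{1/3}m_\ell^{-m_\ell/2}\). Its sum over \(m_\ell\ge1\) is at most \(C'N^{-1/3}\). Hence \(\Prob(U>0)\le(1+C'N^{-1/3})^3-1\).
\end{proof}

\section{Proofs of mixing time results}\label{sec:proofs}

In one-step estimates, \(g\), \(z\) and \(K\) are as above, and \(g'\) is uniform in \(K\). All such estimates are uniform in \(F'\).

\subsection{Upper bound for large primes}

\begin{proof}[Proof of \eqref{eq:upper}]
Let \(\theta=\log\log p/\log p\), and let \(\varepsilon=(C/p)^p\) be the factor in Theorem~\ref{thm:merge}(a). Let \(\Vert g\Vert\) be the \(\ell^{1+\theta}\)-norm of the list of nontrivial cycle lengths of \(g\). Define \(\Vert K\Vert\) in the same way from the orbit sizes.

The orbits made of merged cycles have total size \(B\), so \(\Vert K\Vert\le\Vert g\Vert+B\). Also \(|g|\le\Vert g\Vert+1\). Summing Lemma~\ref{lem:split} over \(x\) and applying Jensen's inequality gives \(\E[\Vert g'\Vert\mid K]\le\rho_\theta^{1/(1+\theta)}\Vert K\Vert\). Therefore
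\[
\E\Vert g'\Vert\le r\Vert g\Vert+\varepsilon,\qquad r=(1+\varepsilon)\rho_\theta^{1/(1+\theta)} .
\]
Since \(\rho_\theta\le1-(1-1/\log p)/p\), for large \(p\) we have \(r\le e^{-(1-3\theta)/p}\le1-1/(2p)\).

Now \(\Vert g_1\Vert\le n\), and \(\Vert g\Vert\ge p\) whenever \(g\ne1\). So \(\Prob(g_t\ne1)\le(n/p)r^{t-1}+2\varepsilon\). Letting \(t\to\infty\) gives
\begin{equation}\label{eq:stat}
\Prob_\pi(g_1\ne1)\le2\varepsilon .
\end{equation}
Substituting these bounds into \eqref{eq:hit} proves \eqref{eq:upper}.
\end{proof}

\subsection{Upper bound for a fixed prime}

For small \(p\), mergers among the longest cycles are not rare, and we need a different function. For \(s\ge2\), put
\[
W_s(g)=\sum_{x:\,\lambda_g(x)>1}\min\{1,\lambda_g(x)/s\},\qquad\Phi(g)=\min_{s\ge2}\big(As+W_s(g)\big),
\]
where \(A=A(p)\ge1\) is chosen below. Define \(W_s(K)\) in the same way using \(\lambda_K\). Note that \(\Phi(g)\le2A+n\), that \(|g|\le\Phi(g)\), and that \(g\) moves at most \(\Phi(g)^2\) points.

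\begin{lemma}\label{lem:drift}
For each prime \(p\) there is an \(A\) such that \(\E\Phi(g')\le(1-c_p)\Phi(g)+C_p\).
\end{lemma}
\begin{proof}
Take \(\eta=1/(1800(p+1)\log p)\) in Theorem~\ref{thm:merge}(b). Choose an integer \(A\ge3(p+1)C_{p,\eta}\), and set \(\delta=p^{-600A}\). Then
\begin{equation}\label{eq:constants}
\eta\log(1/\delta)+C_{p,\eta}\le\frac{2A}{3(p+1)} .
\end{equation}
Write \(\Phi=\Phi(g)\), let \(s\) attain the minimum, and put \(Y=As+W_s(K)\). We have \(W_s(g')\le W_s(K)\) and \(W_s(g)\le W_s(K)\le W_s(g)+B(s)\). Hence
\[
\Phi(g')\le Y,\qquad Y\ge\Phi,\qquad\E Y\le\Phi+s\big(\eta\log(\Phi/s)+C_{p,\eta}\big).
\]
If \(\Phi<3/\delta\), this gives \(\E\Phi(g')\le C_p\). So assume that \(\Phi\ge3/\delta\).

\emph{Case 1: \(s\ge\delta\Phi\).} Here \(\rho_1s\ge2\), where \(\rho_1=p/(p+1)\). We claim that \(\E[W_{\rho_1s}(g')\mid K]\le W_s(K)\). A point with \(\lambda_K(x)\ge s\) contributes \(1\) to the right side, and for every other point we apply Lemma~\ref{lem:split} with \(\theta=1\). Using \eqref{eq:constants},
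\[
\E\Phi(g')\le\E Y-\frac{As}{p+1}\le\Phi-\frac{A\delta}{3(p+1)}\Phi .
\]

\emph{Case 2: \(s<\delta\Phi\).} The function \(u\log(1/u)\) increases on \((0,\delta)\), so \(\E Y\le(1+\delta A)\Phi\). Since \(Y\ge\Phi\), the event \(Y\le2\Phi\) has probability at least \(1/2\). Assume that it occurs, and put \(a=\Phi/(128A)\ge s\).

The \(K\)-orbits of size greater than \(a\) contain at most \(W_s(K)\le2\Phi\) points. Each has a \(K\)-invariant partition into cells with size in \((a/p,a]\). There are at most \(256pA\) cells in all. A \(p\)-group of degree \(N\) has order at most \(p^{N/(p-1)}\), so \(g'\) preserves every cell with probability at least \(p^{-512A}\). In that case all its cycles have length at most \(a\), and
\[
\Phi(g')\le16aA+W_{16a}(g')\le\Phi/8+W_s(K)/16\le\Phi/4\le Y-3\Phi/4 .
\]
Consequently \(\E\Phi(g')\le(1+\delta A-\frac38p^{-512A})\Phi\le(1-\frac14p^{-512A})\Phi\).
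\end{proof}

\begin{lemma}\label{lem:small}
For each prime \(p\), both \(d(t)\) and \(\Prob(g_1\ne1,\dots,g_t\ne1)\) are at most \(C_pne^{-c_pt}\), from any start.
\end{lemma}
\begin{proof}
This is the usual drift and minorization argument \cite{rosenthal}. Run two independent copies. Put \(V_t=\Phi(g_t)+\Phi(\tilde g_t)\), and let \(\tau\) be the first time at which \(g_t=\tilde g_t=1\). Let \(c_p,C_p\) be as in Lemma~\ref{lem:drift}, and set \(R=4C_p/c_p\).

If \(V_t\le R\), then \(g_t\) has bounded order and moves a bounded number of points. By Theorem~\ref{thm:merge}(b), with probability at least \(1/2\) the next group \(K\) also moves a bounded number of points, and so has bounded order. Hence \(g_{t+1}=\tilde g_{t+1}=1\) with probability at least some \(\delta'=\delta'(p)>0\).

Put \(R'=2(R+2C_p)/\delta'\). On \(\{\tau>t\}\), the conditional mean of \((V_{t+1}+R')\mathbf 1\{\tau>t+1\}\) is at most \((1-c_p/2)V_t+R'\) if \(V_t>R\), and at most \((1-\delta'/2)R'\) otherwise. In both cases it is at most \((1-c_p')(V_t+R')\) for some \(c_p'>0\). Thus \(\Prob(\tau>t)\le C_p'ne^{-c_p't}\). At time \(\tau\) both states are drawn uniformly from \(S_n\), so they can be coupled to agree.
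\end{proof}

Lemma~\ref{lem:drift} also gives \(\E_\pi\Phi(g_1)\le C_p/c_p\). Together with \eqref{eq:stat}, this shows that
\begin{equation}\label{eq:tight}
\text{under \(\Prob_\pi\), the number of nontrivial cycles of \(g_1\) is tight over all \(p\) and \(n\).}
\end{equation}

\subsection{Comparison with independent coins}

The next two lemmas extend the coin model of \cite{howes}. Call a cycle \emph{plain} in a forest if it is a block of that forest.

\begin{lemma}\label{lem:coins}
Suppose that \(g_u\) has \(x\) nontrivial cycles, all plain in both \(F\) and \(F_{u-1}\). Then \(g_{u+t}\) has at least \(Y-Y'\) nontrivial cycles. Here \(Y\) is binomial with parameters \(x\) and \((1-1/p)^t\), and \(Y'\ge0\) is an integer variable with \(\E Y'\le Ct^2L^5/p^4\).
\end{lemma}
\begin{proof}
Take \(u=0\), and let \(\mu=CL^5/p^4\) be the bound in Theorem~\ref{thm:merge}(c). Let \(D_t\) be the number of points in nontrivial cycles of \(g_t\) that are not plain in \(F_{t-1}\). Using \(F_t\) instead gives the same number, since \(z_t\) permutes the cycles. An unmerged fixed point stays fixed, and an unmerged plain cycle stays plain or becomes fixed. So \(D_{t+1}\le D_t+pU\), and \(\E D_t\le tp\mu\).

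Mark the \(x\) initial cycles. At time \(t\), declare a marked cycle \emph{lost} if it is merged or is not plain in \(F_t\). At most \(U+D_t/p\) cycles are lost. Each remaining marked cycle is a \(K\)-orbit and a block of both forests, so its rotation group is a direct factor of \(K\). These cycles therefore survive in \(g_{t+1}\) independently, each with probability \(1-1/p\), and the survivors stay marked.

Continue each lost cycle with independent fictitious coins. Let \(Y\) count all survivors, and let \(Y'\) count the lost cycles. Then \(\E Y'\le\sum_{j<t}(\mu+j\mu)\le t^2\mu\).
\end{proof}

\begin{lemma}\label{lem:cube}
If \(n<p^3\), then from any start
\[
\Prob(g_{t+1}=1)\ge\big(1-(1-1/p)^t\big)^{k+\lfloor k/p\rfloor}-Ct/p^4 .
\]
\end{lemma}
\begin{proof}
Let \(V(g)\) be the set of \(\langle g\rangle\)-active vertices of \(F\). It has at most \(k+\lfloor k/p\rfloor\) elements, and it is empty only for \(g=1\). Suppose that no cycle is merged, which fails with probability at most \(C/p^4\). Then \(V(g)\) is also the set of \(K\)-active vertices, so \(V(g')\subseteq V(g)\). We claim that
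\begin{equation}\label{eq:corr}
\Prob(V(g')\cap\mathcal A=\emptyset\mid K)\ge p^{-|\mathcal A|}\qquad\text{for }\mathcal A\subseteq V(g).
\end{equation}

Let \(\mathcal A_1\) consist of the vertices in \(\mathcal A\) that are fixed by \(K\). The elements of \(K\) for which these are all inactive form a subgroup of index at most \(p^{|\mathcal A_1|}\).

Any other vertex of \(\mathcal A\) has height one and an active parent, so its block lies in a cycle of length \(p^2\). Such a cycle is a whole tree in both forests, and in both its blocks are the orbits of \(g^p\). Hence \(K\) contains the group \(R\) of all rotations of these blocks. The event for \(\mathcal A_1\) depends only on the coset \(g'R\). Given this coset, the \(g'\)-orbits of these blocks are inactive independently, each with probability \(1/p\). This proves \eqref{eq:corr}.

For \(y\in[0,1]\), expand the product \(y^{|V(g')|}=\prod_{v\in V(g)}\big(y+(1-y)\mathbf 1\{v\notin V(g')\}\big)\). By \eqref{eq:corr},
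\[
\E\big[y^{|V(g')|}\mid K\big]\ge\big(y+(1-y)/p\big)^{|V(g)|}.
\]
The map \(y\mapsto y+(1-y)/p\) sends \(0\) to \(1-(1-1/p)^t\) in \(t\) steps. The lemma follows by induction on \(t\).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:mix} and \ref{thm:bound}}

For the lower bounds, let \(g_0\) rotate each of the \(k\) blocks of \(F\).

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
In parts 1 and 2 we have \(L\le2\) and \(t=O(p\log p)\). Combining \eqref{eq:hit}, \eqref{eq:lower} and \eqref{eq:stat} with Lemmas~\ref{lem:coins} and \ref{lem:cube} gives
\[
1-\big(1-(1-1/p)^{t+1}\big)^k-o(1)\le d(t)\le1-\big(1-(1-1/p)^{t-1}\big)^{k+\lfloor k/p\rfloor}+o(1).
\]
Since \((1-1/p)^{t\pm1}\sim e^{-t/p}\), both sides have the stated limits.

The upper bound in part 3 follows from \eqref{eq:upper}. For the lower bound we prove that, whether or not \(p\to\infty\),
\begin{equation}\label{eq:basic}
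d((1-\delta)t_0)\to1\qquad\text{whenever }k\to\infty .
\end{equation}
Apply Lemma~\ref{lem:coins} at time \(\lfloor(1-\delta)t_0\rfloor+1\). Then \(\E Y\ge k^\delta/2\). Also \(t_0\le pL\log p\), so \(\E Y'\le CL^7\), while \(L\le1+\log_2k\). The number of nontrivial cycles therefore tends to infinity in probability. Now \eqref{eq:lower} and \eqref{eq:tight} give \eqref{eq:basic}. Finally, \(t_0\sim p\log k\) when \(p\to\infty\).
\end{proof}

\begin{proof}[Proof of \eqref{eq:order}]
The upper bound follows from \eqref{eq:upper} for large \(p\), and from Lemma~\ref{lem:small} for the finitely many other primes.

Suppose that the lower bound fails, so that \(\tmix/(p\log(2k))\to0\) along some sequence. We always have \(\tmix\ge1\). So along a subsequence either \(k\to\infty\), or \(k\) is constant and \(p\to\infty\). The first case contradicts \eqref{eq:basic}, since \(t_0\ge(p-1)\log k\). The second contradicts part 1 of Theorem~\ref{thm:mix}.
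\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
The proportion of smaller double cosets is \(\pi\{\sigma:K(\sigma)\ne1\}\le2\Prob_\pi(g_1\ne1)\). If \(p\to\infty\), this tends to zero by \eqref{eq:stat}. For fixed odd \(p\), apply Lemma~\ref{lem:small}, and Theorem~\ref{thm:merge}(d) with \(g=1\). They give
\[
\Prob_\pi(g_t\ne1)\le C_pne^{-c_pt}+Ctn^{-1/3}.
\]
Take \(t\) to be a large multiple of \(\log n\). Uniformity in \(p\) follows by passing to subsequences.
\end{proof}

\section{An example of a slow start}\label{sec:slow}

This section proves Theorem~\ref{thm:slow}. We build a state in which \(K\) acts on most points as one cyclic group of order \(p^j\), with \(j\) close to \(L\). The exponent \(j\) falls by \(1/(p-1)\) per step on average. Until it reaches zero, the cyclic group protects almost \(k\) blocks, on a logarithmic scale. Only then do these blocks start to behave like independent coins.

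Throughout, \(p\) is odd and \(L\) is large. Set
\[
s=\lceil\sqrt L\,\rceil,\qquad j_0=L-2s,\qquad\alpha=L^{-2}.
\]
As \(L\to\infty\), the quantity \(p^s\) exceeds every fixed power of \(pL\), uniformly in \(p\).

\subsection{The starting state}

A \emph{bunch} is the set of leaves below a vertex of height \(s\). The forest \(F\) has \(Q=\lfloor n/p^{L-s}\rfloor\ge p^s\) subtrees of height \(L-s\), each containing \(p^{j_0}\) bunches. Set one of these subtrees aside. Call the bunches in \(\lceil\alpha Q\rceil\) of the others \emph{loose}, and call the bunches in all remaining ones \emph{tied}. These names are carried to each \(F_t\) by the maps \(z_t\).

\begin{definition}
For \(1\le j\le j_0\), an automorphism \(g\) of such a forest is \emph{\(j\)-geared} if it preserves both kinds of bunch, fixes all points outside them, and satisfies the following.
\begin{enumerate}
\item Each tied bunch has an orbit of length \(p^j\), and \(g^{p^j}\) fixes it pointwise.
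\item Each loose bunch has an orbit of length \(p^{j-1}\), and \(g^{p^{j-1}}\) preserves each of its blocks.
\end{enumerate}
A block in a loose bunch is \emph{long} if \(g^{p^{j-1}}\) rotates it, and \emph{short} otherwise. We say that \(g\) is \emph{balanced} if, in every loose bunch, some block is short and at least half of the blocks are long.
\end{definition}

Each subtree has an automorphism of order \(p^{j_0}\) that permutes its bunches cyclically. Use this automorphism on the tied subtrees. On the loose subtrees use its \(p\)th power, multiplied by rotations of all but one block in one bunch from each orbit. This defines a \(j_0\)-geared element \(g_0\) with exactly one short block in each loose bunch.

Suppose that \(g\) is \(j\)-geared and balanced in both \(F\) and \(F'\). Its cycles have levels \(j\), \(j-1\) and \(0\), and each level contains at least \(\alpha p^s\) cycles. The cycles of level \(j\) cover at least \(n/2\) points.

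In each forest, a cycle of level \(j\) is of one of two kinds. A \emph{tied} cycle meets every bunch in an orbit of tied bunches exactly once. A \emph{long} cycle is the union of an orbit of long blocks. The proportion of long cycles lies in \([\alpha/4,4\alpha]\). Call a cycle \emph{free} if it is long in both \(F\) and \(zF'\). The blocks in a free cycle are orbits of \(g^{p^{j-1}}\), so they are the same in both forests. Let \(R\le K\) be the group generated by the rotations of these blocks.

\begin{lemma}\label{lem:gear}
With probability \(1-o(1/(pL))\), uniformly in such states, \(K=R\langle g\rangle\) and the free cycles contain at least \(\alpha^2k/64\) blocks.
\end{lemma}
\begin{proof}
Each of the following five statements fails with probability \(o(1/(pL))\).

(1) \emph{No cycle is merged.} This is Theorem~\ref{thm:merge}(d) with \(N=\alpha p^s\).

(2) \emph{The following bipartite multigraph is connected.} Its vertices are the \(g\)-orbits of tied bunches in \(F\) and in \(zF'\). Its edges are the cycles that are tied in both forests.

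Each side has \(V\le N_j/p^s\) vertices, and each vertex contains \(p^s\) cycles. If the graph is disconnected, some component has \(a\ge1\) vertices on one side and \(a'\le\min(a,V/2)\) on the other. The \(ap^s\) cycles of the first set are then all matched to cycles of the second set or to long cycles. These targets form a proportion at most \(1/2+4\alpha\le2/3\). So the failure probability is at most \(2\sum_{a\ge1}(2n^2)^a(2/3)^{ap^s}\).

(3) \emph{Some closed walk in this graph induces \(g^w\) with \(p\nmid w\).} Each edge gives a \(g\)-equivariant bijection between the two orbits of bunches that it joins. Composing these along a closed walk gives a power \(g^w\) on a fixed base orbit, with \(w\in\Z/p^j\).

Condition on the permutation of cycles induced by \(z\), and choose a spanning tree. At least \(N_j/2\) edges lie outside the tree. Because \(z\) rotates the cycles independently, the closed walks formed with these edges have independent uniform exponents. Given (2), the failure probability is at most \(p^{-N_j/2}\).

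(4) \emph{Every orbit of loose bunches in \(F\) contains a cycle that is tied in \(zF'\).} Such an orbit contains at least \(p^{s-1}/2\) long cycles. The failure probability is at most \(n(4\alpha)^{p^{s-1}/2}\).

(5) \emph{There are at least \(\alpha^2N_j/32\) free cycles.} Their number is hypergeometric with mean at least \(\alpha^2N_j/16\), and \(N_j\ge p^{2s}/2\). Apply Chebyshev's inequality. Each free cycle contains \(p^{j-1}\) blocks, which gives the stated number of blocks.

Assume (1)--(5), and let \(\kappa\in K\). By (1), \(\kappa\) preserves every cycle, so it commutes with the bijections given by the edges. By (3), on the base orbit it commutes with a cyclic permutation that generates the action of \(\langle g\rangle\). So it acts there as some \(g^u\). By (2), it acts as \(g^u\) on every cycle that is tied in either forest.

By (4), \(\kappa g^{-u}\) fixes each loose bunch of \(F\). As it preserves cycles, it fixes every block in these bunches, and it fixes the short blocks pointwise. It is also trivial on the long cycles that are tied in \(zF'\). Hence \(\kappa g^{-u}\in R\).
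\end{proof}

\subsection{Proof of Theorem~\ref{thm:slow}}

Call a step \emph{good} if the conclusion of Lemma~\ref{lem:gear} holds. In a good step, \(g'=yg^u\), where \(y\in R\) and \(u\in\Z/p^j\) are independent and uniform. We can write the \(p\)-adic valuation of \(u\) as \(\min(G,j)\), where \(\Prob(G\ge r)=p^{-r}\) for all \(r\ge0\). There are two cases.
\begin{itemize}
\item If \(G<j\), then \(g'\) is \((j-G)\)-geared in both forests. Short blocks stay short, and long blocks outside free cycles stay long. The \(g'\)-orbits of blocks in free cycles become short independently, each with probability \(1/p\).
\item If \(G\ge j\), then \(g'=y\). All its nontrivial cycles are plain in both forests. With probability \(1-o(1)\) there are at least \(\alpha^2k/200\) of them.
\end{itemize}

The variables \(G_1,G_2,\dots\) for successive steps can be taken independent. They have mean \(1/(p-1)\) and variance \(p/(p-1)^2\). Let
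\[
T=\min\{t:G_1+\dots+G_t\ge j_0\}.
\]
By Chebyshev's inequality, with probability \(1-o(1)\),
\begin{equation}\label{eq:T}
(p-1)L-\tfrac12\omega p\sqrt L+1\le T\le2pL .
\end{equation}

Follow the process from \(g_0\), stopping at time \(\min(T,2pL)\), or earlier if a step is not good or a state is not balanced. By Lemma~\ref{lem:gear}, a step that is not good occurs with probability \(o(1)\).

We next check balance. Distinct long blocks of one bunch lie in distinct cycles, and in distinct \(g'\)-orbits. So any \(a\) given long blocks of one bunch all become short in one good step with probability at most \((4\alpha/p)^a\). Summing over the times at which they change, they all become short before we stop with probability at most \((2pL\cdot4\alpha/p)^a=(8/L)^a\). A loss of balance requires \(a\ge p^{s-1}/3\) in some bunch of one of the forests. It therefore has probability at most
\[
2n\,2^{p^{s-1}}(8/L)^{p^{s-1}/3}=o(1).
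\]

Thus, with probability \(1-o(1)\), the element \(g_t\) is geared for all \(t<T\), and \(g_T\) has at least \(\alpha^2k/200\) nontrivial cycles, all plain in both forests.

Let \(t=\lfloor t_0+(p-1)L-\omega p\sqrt L\rfloor\). If \(t+1<T\), then \(g_{t+1}\) has at least \(p^s\) nontrivial cycles. Otherwise \eqref{eq:T} gives \(0\le t+1-T\le t_0-\frac12\omega p\sqrt L\), and we apply Lemma~\ref{lem:coins} from time \(T\). Since \(k(1-1/p)^{t_0}=1\),
\[
\E Y\ge\frac{e^{\omega\sqrt L/2}}{200L^4},\qquad\E Y'\le CL^7 .
\]
In either case, the number of nontrivial cycles of \(g_{t+1}\) tends to infinity in probability. By \eqref{eq:lower} and \eqref{eq:tight}, \(d(t)\to1\). \qed

\section{Fixed primes and larger degrees}\label{sec:open}

For a fixed prime, Theorem~\ref{thm:bound} gives the order of the mixing time but not its constant. We expect the start in Section~\ref{sec:slow} to be asymptotically the worst one.

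\begin{conjecture}
For each fixed odd prime \(p\), the Sylow--Burnside process has cutoff at
\[
\Big(\frac1{\log(p/(p-1))}+\frac{p-1}{\log p}\Big)\log n .
\]
\end{conjecture}

Theorem~\ref{thm:slow} is the lower half of this conjecture. Our upper bounds add up the contributions of individual points, so they allow for many cyclic groups that decay independently. A proof would have to show that cycles of equal length usually decay together, as they do in Lemma~\ref{lem:gear}.

\begin{question}
Is there cutoff for \(p=2\)? When \(p\to\infty\), what is the limit profile for \(n\ge p^3\), and for which \(n\) does \eqref{eq:gumbel} first fail?
\end{question}

\end{document}
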